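\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\roman*\textnormal{)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
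\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Az}{Az}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Azumayafication of orders in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every order over a variety over a perfect field is resolved by an Azumaya algebra over a smooth Deligne--Mumford stack, and we prove the analogue in mixed characteristic. In characteristic zero this is a theorem of De Deyn. The main ingredient is a canonical Azumayafication, which exists over any Noetherian base and commutes with flat base change. In characteristic zero it yields a functorial resolution by stacky blow-ups with smooth centres. In positive characteristic we determine exactly which orders become Azumaya after stacky blow-ups.
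\end{abstract}
\maketitle

\section{Introduction}

An order over a reduced scheme $X$ is a torsion-free coherent sheaf of algebras $\Acal$ that is Azumaya on a dense open subset. The simplest orders are the Azumaya algebras over smooth varieties, and one would like to reach these from any order by a birational modification. Ramification of the Brauer class prevents this for schemes, so one allows stacks.

Adapting the terminology of \cite{DD}, we call an \emph{Azumayafication} of $(X,\Acal)$ a proper birational morphism $\pi\colon\Xcal\to X$ with finite diagonal from a reduced algebraic stack, together with an Azumaya algebra $\Bcal$ over $\Xcal$ and a morphism of algebras $\phi\colon\pi^*\Acal\to\Bcal$ that is generically invertible. De Deyn \cite[Theorem 1.1]{DD} proved that if $X$ is separated and of finite type over a field of characteristic zero, then there is an Azumayafication with $\Xcal$ smooth and Deligne--Mumford. His $\pi$ is a composition of \emph{stacky blow-ups}, that is, of blow-ups and root stacks along effective Cartier divisors. Our main theorem removes the restriction on the characteristic.

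\begin{theorem}\label{thm:main}
Let $\Acal$ be an order over a reduced separated scheme $X$ of finite type over a ring $R$. Suppose that either
\begin{enumerate}[label={\alph*\textnormal{)}}]
\item $R$ is a perfect field, of any characteristic, or
\item $R$ is excellent of dimension at most two, e.g.\ $R=\ZZ$, and the generic points of $X$ have characteristic zero.
\end{enumerate}
Then $(X,\Acal)$ has an Azumayafication $(\Xcal,\Bcal)$ in which $\Xcal$ is a regular separated Deligne--Mumford stack, hence smooth in case \textnormal{a)}. One can take $\Xcal=[Y/\Gamma]$ with $Y$ a regular scheme and $\Gamma$ a finite group.
\end{theorem}

\begin{remark}
Nothing is assumed about the degree or the ramification of $\Acal$, and resolution of singularities is not assumed. As in \cite{DD}, one has $\Acal=\pi_*\Bcal$ if $\Acal$ is maximal. So every maximal order over such an $X$ is the algebra of invariants of an equivariant Azumaya algebra over a regular scheme.
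\end{remark}

The noncommutative part of the proof is canonical and needs no hypothesis on the base beyond Noetherianity.

\begin{theorem}\label{thm:canonical}
Let $\Acal$ be a coherent algebra over a Noetherian algebraic stack $X$, with Azumaya locus $U$. There are a proper morphism $\pi\colon\Az(X,\Acal)\to X$ with finite diagonal, an Azumaya algebra $\Bcal$ over $\Az(X,\Acal)$ and a morphism of algebras $\phi\colon\pi^*\Acal\to\Bcal$ such that
\begin{enumerate}
\item $\pi$ and $\phi$ are isomorphisms over $U$, and $\pi^{-1}(U)$ is schematically dense;
\item these data are functorial for isomorphisms of $(X,\Acal)$ and commute with every flat base change $X'\to X$ with $X'$ Noetherian.
\end{enumerate}
\end{theorem}

In characteristic zero this gives De Deyn's theorem the properties one expects from a strong resolution of singularities.

\begin{theorem}\label{thm:zero}
Let $\Acal$ be an order over a reduced algebraic stack $X$ of finite type over a field of characteristic zero. There is an Azumayafication $\Xcal\to Y\to X$, with $\Xcal$ and $Y$ smooth, such that
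\begin{enumerate}
\item $Y\to X$ is a sequence of blow-ups with smooth centres, and $\Xcal\to Y$ is an iterated root stack along a simple normal crossing divisor;
\item nothing is changed over the locus where $X$ is smooth and $\Acal$ is Azumaya;
\item the construction is functorial for smooth morphisms, up to omitting empty blow-ups. In particular, it is equivariant for any algebraic group acting on $(X,\Acal)$.
\end{enumerate}
\end{theorem}

In characteristic $p$ one cannot ask for either stacky blow-ups or functoriality in Theorem \ref{thm:main}. Functoriality is incompatible with the Deligne--Mumford property already over the affine line (Example \ref{ex:nonfunctorial}). For stacky blow-ups we find the exact obstruction.

\begin{theorem}\label{thm:tame}
Let $X$ be an integral separated scheme of finite type over a field of characteristic $p>0$, with function field $K$. Let $\Acal$ be an order over $X$ with generic fibre $A$. The following are equivalent, where no smoothness is required of $\Xcal$.
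\begin{enumerate}
\item There is an Azumayafication $\Xcal\to X$ that is a composition of stacky blow-ups.
\item There is an Azumayafication with $\Xcal$ tame, i.e.\ with linearly reductive stabilisers.
\item For every valuation ring $V$ of $K$ with a centre on $X$, the index of $A$ over the fraction field of the strict henselisation of $V$ is prime to $p$.
\end{enumerate}
\end{theorem}

Condition iii) is the usual tameness condition for central simple algebras over valued fields, see \cite{TW}. It holds if $p$ does not divide the degree of $A$, and it fails for some orders over $\Abb^2$ (Example \ref{ex:wild}).

Besides \cite{DD}, the closest earlier results concern low dimension or low degree. Chan--Ingalls \cite{CI} resolve orders over surfaces by terminal orders when the degree is invertible. Faber--Ingalls--Okawa--Satriano \cite{FIOS} show that suitable orders of global dimension two over surfaces are Morita equivalent to Azumaya algebras over smooth stacks, in characteristic zero or at least seven. Like \cite{DD}, we obtain a birational statement and not a Morita equivalence. Oesinghaus \cite{Oes} and Kresch--Tschinkel \cite{KT} use root stacks to construct standard models of Brauer--Severi bundles of degree two and three. They work in any dimension, assuming that the degree is invertible and that resolution of singularities is available. Theorem \ref{thm:canonical} is close in spirit to the partial desingularisations of Kirwan \cite{Kir} and Edidin--Rydh \cite{ER}, if one thinks of the stack of representations of $\Acal$. Those rest on linear reductivity, and we do not use them.

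Here is the idea of the proof. In \cite{DD} one begins by resolving $X$ and then applies purity for the Brauer group. We make the algebra Azumaya first. Over a valuation ring $V$ with algebraically closed fraction field, an order $\Lambda\subset\End(W)$ of degree $n$ stabilises the set
\[
\{w\in W\mid \det(a_1w,\dots,a_nw)\in V\text{ for all }a_1,\dots,a_n\in\Lambda\}.
\]
Its span turns out to be a lattice $M$, so $\End(M)$ is a distinguished Azumaya algebra containing $\Lambda$. A resultant describes $M$ by finitely many polynomials that do not depend on $V$. This allows us to assemble the algebras $\End(M)$ into an Azumaya algebra over a proper stack. We then make that stack regular by a Galois alteration. De Jong's equivariant theorem \cite{dJ} allows a purely inseparable extension of the function field, which would destroy birationality. In characteristic $p$ we therefore rerun his induction with a fibration chosen to avoid this.

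Section \ref{sec:prelim} contains the preliminaries on lattices and alterations. Theorems \ref{thm:canonical} and \ref{thm:main} are proved in Section \ref{sec:proof}. In Section \ref{sec:compare} we return to stacky blow-ups, prove Theorems \ref{thm:zero} and \ref{thm:tame}, and give the two examples.

\begin{conventions*}
We follow \cite{SP} for algebraic stacks and assume that they are quasi-separated. Azumaya algebras have positive degree. Valuations have arbitrary rank, may be trivial, and are written multiplicatively. The Gauss norm $\|f\|$ of a polynomial is the largest absolute value of its coefficients.
\end{conventions*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lifts and valuations}
We will glue morphisms by means of the following standard fact.

\begin{lemma}\label{lem:lift}
Let $\Zcal\to X$ be a morphism of Noetherian stacks that has finite diagonal and is an isomorphism over an open $U\subseteq X$. Let $T$ be a normal Noetherian stack over $X$ in which the preimage of $U$ is dense. Then any two lifts $T\to\Zcal$ are uniquely isomorphic over $X$. In particular, a lift exists if it exists on a smooth cover of $T$.
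\end{lemma}
\begin{proof}
The isomorphisms between two lifts are represented by a finite morphism $I\to T$ that is invertible over $U$. The closure of the resulting section is finite and birational over the normal stack $T$, so it is the unique section of $I\to T$.
\end{proof}

Let $X$ be an integral separated Noetherian scheme with function field $K$, and let $K^s$ be a separable closure. We write $\RZ(X)$ for the Riemann--Zariski space of valuation rings of $K^s$ that have a centre on $X$. Its topology is generated by the sets $\{V\mid f\in V\}$, and it is quasi-compact \cite[VI, \S17]{ZS}. Our use of this space follows the method of \cite{Tem10}.

\subsection{Resultants and lattices}\label{subsec:lattice}
Let $\Res(g_1,\dots,g_n)$ be the resultant of $n$ forms of degree $e\geq1$ in $n$ variables, see \cite{Jou}. It is a polynomial over $\ZZ$ in their coefficients, homogeneous of degree $e^{n-1}$ in each $g_i$ and symmetric up to sign. A linear change of variables $\gamma$ multiplies it by $(\det\gamma)^{e^n}$. Over an algebraically closed field it vanishes exactly when the $g_i$ have a common zero in $\PP^{n-1}$. Consequently, for fixed $g_1,\dots,g_{n-1}$ there are a constant $c$, possibly zero, and non-zero vectors $w_\nu$ such that for all $g$
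\begin{equation}\label{eq:poisson}
\Res(g_1,\dots,g_{n-1},g)=c\prod_\nu g(w_\nu).
\end{equation}

Now let $F$ be an algebraically closed valued field with valuation ring $V$. Its value group is divisible and its residue field is infinite. Let $f_1,\dots,f_m$ be forms of degree $e$ on $W=F^n$ with no common zero other than $0$, and put
\[
\Omega=\{w\in W\mid |f_a(w)|\leq1\text{ for all }a\}.
\]
Take indeterminates $u_{ia}$ and $t_i$, and set $g_i=\sum_a u_{ia}f_a$. For a form $h$ of degree $e$ write
\begin{equation}\label{eq:cj}
\Theta=\Res(g_1-t_1h,\dots,g_n-t_nh)=c_0+\sum_{j=1}^{ne^{n-1}}c_j(h),
\end{equation}
where $c_j(h)\in F[u,t]$ is the part of degree $j$ in $t$. It is also homogeneous of degree $j$ in $h$. The term $c_0$ does not depend on $h$. It is non-zero, because $n$ general members of a base point free linear system on $\PP^{n-1}$ have no common zero.

\begin{lemma}\label{lem:sup}
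The function $|h|$ attains a maximum on $\Omega$, and
\[
\max_{w\in\Omega}|h(w)|=\max_{j\geq1}\bigl(\|c_j(h)\|/\|c_0\|\bigr)^{1/j}.
\]
\end{lemma}
\begin{proof}
Call the right hand side $\rho$. Let $w\in\Omega$ with $h(w)\neq0$. Substitute $g_i(w)/h(w)$ for $t_i$. This is a linear form in $u$ of Gauss norm at most $|h(w)|^{-1}$. After the substitution $w$ is a common zero of the $g_i-t_ih$, so $\Theta$ becomes zero. Hence $\|c_0\|\leq\max_{j\geq1}\|c_j(h)\|\,|h(w)|^{-j}$, that is, $|h(w)|\leq\rho$.

It remains to attain $\rho$. We may assume $\rho\neq0$, and then $\rho=1$ by scaling $h$. Choose $\lambda\in F$ with $|\lambda|=\|c_0\|$. Then $\Theta/\lambda$ has Gauss norm one and its reduction involves one of the $t_i$, say $t_n$. As the residue field is infinite, we can specialise the $u_{ia}$ and $t_i$ with $i<n$ to elements of $V$ so that this stays true. By \eqref{eq:poisson} the specialised polynomial has the form
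\[
c\prod_\nu\Bigl(\sum_a u_{na}f_a(w_\nu)-t_nh(w_\nu)\Bigr).
\]
Rescale each $w_\nu$ so that its factor has Gauss norm one. Then $w_\nu\in\Omega$, and $|c|=1$ by Gauss's lemma. Since the reduction involves $t_n$, some $w_\nu$ satisfies $|h(w_\nu)|=1$.
\end{proof}

By a \emph{lattice} in $W$ we mean the $V$-span of a basis.

\begin{lemma}\label{lem:lattice}
The $V$-span of $\Omega$ is a lattice.
\end{lemma}
\begin{proof}
We claim that if a polynomial $H$ on $W^l$ is homogeneous in each of its $l$ arguments, then $|H|$ attains a maximum on $\Omega^l$. Use induction on $l$, the case $l=0$ being trivial. We may assume that $H$ has degree $d>0$ in the last argument. Apply Lemma \ref{lem:sup} to the forms $f_a^d$, which define the same set $\Omega$, and to $h=H(w_1,\dots,w_{l-1},-)^e$. It shows that the maximum over the last argument exists. It also expresses this maximum as the largest of finitely many functions $(|H'(w_1,\dots,w_{l-1})|/\|c_0\|)^{1/j}$, where each $H'$ is a polynomial that is homogeneous in each argument. These attain their maxima by induction, which proves the claim.

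So we can choose $w_1,\dots,w_n\in\Omega$ with $|\det(w_1,\dots,w_n)|$ maximal. They form a basis, because every vector has a non-zero scalar multiple in $\Omega$. By Cramer's rule $\Omega\subseteq\sum Vw_i$.
\end{proof}

For a lattice $M$ and $\ell\in W^\vee$ put $\|\ell\|_M=\max_{w\in M}|\ell(w)|$. This norm determines $M$. If $M$ is the span of $\Omega$, then $\|\ell\|_M=\max_{w\in\Omega}|\ell(w)|$.

\subsection{Galois alterations}
An \emph{alteration} is a proper, dominant and generically finite morphism of integral schemes. We use two known results.

\subsubsection{Stable modification}\label{sss:stable}
Let $S$ be an integral Noetherian scheme. Let $C$ be a scheme and $D\subset C$ a closed subscheme, both flat and of finite type over $S$, of pure relative dimensions one and zero. Suppose that their generic fibres are smooth. By \cite[Theorems 1.1 and 1.5]{Tem10} there is a generically \'etale alteration $S'\to S$ over which $(C,D)$ has a \emph{stable modification} $(C',D')\to(C,D)_{S'}$. This is a projective morphism that is invertible on generic fibres, such that $C'$ is a nodal curve over $S'$, the subscheme $D'$ is \'etale over $S'$ and avoids the nodes, and a fibrewise minimality condition holds. It remains a stable modification after any further alteration of $S'$. If $S'$ is normal, it is unique and $\Aut_S(C,D)\times\Aut_S(S')$ acts on it \cite[Corollaries 1.3 and 1.6]{Tem10}.

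\subsubsection{Toroidal resolution}\label{sss:toroidal}
Let $(T,D)$ be a toroidal embedding over a perfect field, in the \'etale topology. There is a projective birational morphism $T'\to T$ with $T'$ smooth, such that the preimage of $D$ is a normal crossing divisor and every group action on $(T,D)$ lifts to $T'$. See \cite[Theorem 3.3.16 and \S3.4]{IT} or \cite{Wlo22}.

\subsubsection{Avoiding inseparability}
The next proposition is de Jong's equivariant theorem \cite[\S5]{dJ} without the purely inseparable extension. We know no published reference and so include a proof. Apart from the choice of the fibration, the argument is de Jong's.

\begin{proposition}\label{prop:alteration}
Let $k$ be a perfect field, $Z$ an integral proper $k$-scheme and $B\subsetneq Z$ a closed subset. Let $K\subseteq k(Z)$ be a subfield containing $k$ over which $k(Z)$ is finite and separable. Then there is an alteration $Y\to Z$, with $Y$ smooth and projective, such that $k(Y)/K$ is Galois, its Galois group $\Gamma$ acts on $Y$, and the preimage of $B$ lies in a $\Gamma$-stable normal crossing divisor.
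\end{proposition}
\begin{proof}
We use induction on $d=\dim Z$. For $d\leq1$ normalise $Z$ in a Galois closure. Let $d\geq2$. The statement for a smaller field $K$ implies the one for a larger field. So, choosing a separating transcendence basis, we may assume $K=k(\PP^d)$. After altering $Z$ we may assume that $Z$ is projective and that $L=k(Z)$ is Galois over $K$, with group $G$.

\emph{The fibration.} Let $x_0,\dots,x_d$ be coordinates on $\PP^d$. Choose a primitive element of $L/K$ that is integral over the chart $x_0\neq0$, and homogenise its minimal polynomial to
\[
\Phi=T^\delta+a_1T^{\delta-1}+\dots+a_\delta,
\]
where $a_i$ is a form of degree $i\mu$ for some large $\mu$. On each standard chart $\Phi$ gives the minimal polynomial of a primitive element. Let $\Delta\neq0$ be its discriminant. Choose a non-zero form $b$ divisible by $x_0\Delta^3$ such that the normalisation $Z^\circ$ of $\PP^d\setminus\VV(b)$ in $L$ is an open subscheme of $Z\setminus B$. Note that $Z^\circ$ is \'etale over $\PP^d$.

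By Bertini's theorem, or \cite{Poo} if $k$ is finite, there are forms $f_1,\dots,f_{d-1}$ of degree at least $\deg b$ that cut out a smooth curve $C_0$ with $C_0\cap\VV(b)$ finite. Put $b_i=bx_0^{\deg f_i-\deg b}$. Let $F=k(y)=k(y_1,\dots,y_{d-1})$ be a rational function field, and set
\[
C=\VV(f_1-y_1b_1,\dots,f_{d-1}-y_{d-1}b_{d-1})\subset\PP^d_F.
\]
This is a smooth curve, since the same equations define $C_0$ at $y=0$. Moreover
\begin{equation}\label{eq:contact}
C\cap\VV(b)=(C_0)_F\cap\VV(b)\quad\text{as schemes}.
\end{equation}
The complement $C\setminus\VV(b)$ is the generic fibre of $(f_i/b_i)_i\colon\PP^d\setminus\VV(b)\to\Abb^{d-1}$. Thus $F\subset K$, and $C$ is integral with function field $K$.

Let $\widetilde C$ be the normalisation of $C$ in $L$, and let $\widetilde D\subset\widetilde C$ be the reduced preimage of $\VV(b)$. We claim that both are smooth over $F$. The curve $\widetilde C$ is regular, and \'etale over $C$ away from $\widetilde D$. So it suffices to show that the points of $\widetilde D$ have residue fields separable over $F$.

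Let $z\in C_0\cap\VV(b)$ have residue field $k'$, so that $\widehat\Ocal_{C_0,z}=k'[[t]]$. It determines a single point $z_F$ of \eqref{eq:contact}, and every point arises in this way. The completed local rings of $(C_0)_F$ and $C$ at $z_F$ are both power series rings over the finite separable extension $k'(y)$ of $F$. Hence the identification \eqref{eq:contact} of their quotients by $b$ lifts to an $F$-isomorphism between them. We use it to identify both with $k'(y)[[t]]$. Restricting $\Phi$ to the two curves, in a chart containing $z$, gives monic polynomials
\[
\Phi_0\in k'[[t]][T],\qquad \Phi_1\in k'(y)[[t]][T],\qquad \Phi_0\equiv\Phi_1\pmod b.
\]
As $k$ is perfect, $\Phi_0$ has a root $\theta$ in a finite extension $k''[[s]]$ of $k'[[t]]$ with $k''/k'$ finite. Regard $b$ and $\Delta$ as functions on $C_0$. Then $\ord b>2\ord\Delta$ and $\ord\Phi_0'(\theta)\leq\ord\Delta$. It follows that, in $k''(y)[[s]]$,
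\[
\ord\Phi_1(\theta)\geq\ord b>2\ord\Phi_1'(\theta).
\]
By Hensel's lemma $\Phi_1$ has a root in $k''(y)[[s]]$, so $L$ embeds over $K$ in $k''(y)((s))$. Therefore some point of $\widetilde C$ above $z_F$ has residue field inside $k''(y)$, which is separable over $F$. The other points above $z_F$ are $G$-conjugate to this one. This proves the claim.

\emph{The induction.} Replace $Z$ by a normal projective $G$-equivariant compactification of $Z^\circ$ that dominates $Z$ and on which $y$ defines a morphism to $\PP^{d-1}$. Replace $B$ by $Z\setminus Z^\circ$. The generic fibre of $(Z,B)$ over $\PP^{d-1}$ is then $(\widetilde C,\widetilde D)$. By \cite{RG} there is a blow-up $S_1\to\PP^{d-1}$ such that the closures $(C_1,D_1)$ of $(\widetilde C,\widetilde D)$ in $Z\times_{\PP^{d-1}}S_1$ are flat over $S_1$. By \S\ref{sss:stable} they acquire a stable modification $(C_2,D_2)$ over a generically \'etale alteration $S_2\to S_1$. Let $B_2\subsetneq S_2$ be a closed subset outside which $C_2\to S_2$ is smooth and the preimage of $B$ is $D_2$.

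Apply the induction hypothesis to $S_2$, $B_2$ and $F$. We obtain a smooth projective $S\to S_2$ with an action of the Galois group $H$ of $k(S)/F$, and an $H$-stable normal crossing divisor $E$ containing the preimage of $B_2$. Put $(C_3,D_3)=(C_2,D_2)\times_{S_2}S$. By \S\ref{sss:stable} the group $G\times H$ acts on this pair. At a node of a fibre, $C_3$ has an \'etale local equation $uv=t_1^{m_1}\cdots t_l^{m_l}$, where the $t_i$ define the branches of $E$. So the union of $D_3$ and the preimage of $E$ makes $C_3$ a toroidal embedding. This union contains the preimage of $B$.

Resolve $C_3$ by \S\ref{sss:toroidal}. Let $Y$ be a connected component of the result and $\Gamma\subseteq G\times H$ its stabiliser. The ring of rational functions on $C_3$ is $L\otimes_Fk(S)$, which is a $(G\times H)$-Galois algebra over $K$. Hence $k(Y)/K$ is Galois with group $\Gamma$, and $Y$ has the required properties.
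\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:canonical}}\label{sec:proof}

Steps 1--3 construct $\Az(X,\Acal)$, and Steps 4 and 5 dominate it by a regular Deligne--Mumford stack.

Let $(X,\Acal)$ be as in Theorem \ref{thm:canonical}. The Azumaya locus is a finite disjoint union of open substacks on which the degree is constant. We treat these one at a time and take the disjoint union of the results. So let $\iota\colon U\to X$ denote the locus where $\Acal$ is Azumaya of degree $n$, and put
\[
N=(n^n)!,\qquad e=nN.
\]

\subsection*{Step 1}
We encode the distinguished lattices in a coherent sheaf $\Qcal$.

An Azumaya algebra $\Bcal$ of degree $n$ is locally $\End(W)$ for a free module $W$ of rank $n$. Scalars act trivially on
\[
\Ecal(\Bcal)=\Sym^n(W^\vee)\otimes\det W\qquad\text{and}\qquad\Scal_j(\Bcal)=\Sym^{nj}(W)\otimes(\det W)^{-j},
\]
so these are globally defined vector bundles. The $\Scal_j(\Bcal)$ form a graded algebra. Given a basis of $W$, we view sections of $\Ecal(\Bcal)$ as forms on $W$, and sections of $\Scal_j(\Bcal)$ as forms on $W^\vee$. There is a natural linear map
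\[
\Bcal^{\otimes n}\to\Ecal(\Bcal),\qquad a_1\otimes\dots\otimes a_n\mapsto(w\mapsto a_1w\wedge\dots\wedge a_nw).
\]
On a geometric fibre the forms in its image have no common zero $w\neq0$, because $\End(W)w=W$.

Suppose first that $X$ is an affine scheme. Choose finitely many generators of the module $\Acal^{\otimes n}$, and let $f_1,\dots,f_m\in\Gamma(U,\Ecal(\Acal|_U))$ be their images. Form the polynomials \eqref{eq:cj} for these forms of degree $n$ and for $h=\ell^n$, where $\ell\in W^\vee$ is variable. Here $j\leq n^n$. Each coefficient of $c_j(\ell^n)$ with respect to $(u,t)$ is a form of degree $nj$ in $\ell$.

These coefficients are sections of $\Scal_j(\Acal|_U)$. Indeed, a change of basis of determinant $\lambda$ multiplies the $f_a$ by $\lambda^{-1}$ and the resultant by $\lambda^{n^n}$. As $c_j$ has degree $n^n-j$ in the $f_a$, it is multiplied by $\lambda^j$, as required.

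For $0\leq j\leq n^n$ let $\Ccal_j\subseteq\iota_*\Scal_j(\Acal|_U)$ be the $\Ocal_X$-submodule generated by the coefficients of $c_j$. Define the coherent sheaf
\[
\Qcal=\sum_{j=1}^{n^n}\Ccal_0^{N-N/j}\,\Ccal_j^{N/j}\subseteq\iota_*\Scal_N(\Acal|_U).
\]
Passing from one set of generators to another amounts to an $\Ocal_X$-linear substitution in the variables $u$. So $\Ccal_j$ and $\Qcal$ do not depend on the generators. They commute with flat base change, since $\iota_*$ does. By descent, $\Qcal$ is therefore defined for any Noetherian stack $X$.

Let $X$ be affine again. Let $V$ be a valuation ring with algebraically closed fraction field $F$, and let $\Spec V\to X$ send the generic point to $U$. Write $\Acal_F=\End(W)$ with $W=F^n$. The set of \S\ref{subsec:lattice} is
\[
\Omega=\{w\in W\mid\det(a_1w,\dots,a_nw)\in V\text{ for all }a_i\in\Gamma(X,\Acal)\}.
\]
It is stable under $\Gamma(X,\Acal)$, because $a_i(aw)=(a_ia)w$. By Lemma \ref{lem:lattice} its span $M$ is an $\Acal$-stable lattice. Lemma \ref{lem:sup} gives, for all $\ell\in W^\vee$,
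\begin{equation}\label{eq:key}
\max_{q\in\Gamma(X,\Qcal)}|q(\ell)|=\max_{j\geq1}\|c_0\|^{N-N/j}\|c_j(\ell^n)\|^{N/j}=\|c_0\|^N\,\|\ell\|_M^{e}.
\end{equation}
Taking the trivial valuation, we see that the forms in $\Qcal$ have no common zero $\ell\neq0$ at any geometric point of $U$.

\begin{example}
Let $\Acal$ consist of the $2\times2$ matrices that are upper triangular modulo $x$. Then $\Omega$ is defined by the forms $xw_1^2$, $w_1w_2$ and $w_2^2$, and $M=x^{-1/2}V\oplus V$. So the construction recovers the square root that one would extract with a root stack.
\end{example}

\subsection*{Step 2}
We construct a separated stack containing $U$. Let $\Mcal$ be the stack over $X$ whose objects over $T\to X$ are the quadruples $(\Bcal,\phi,\Lcal,\psi)$, where
\begin{itemize}
\item $\Bcal$ is an Azumaya algebra of degree $n$ over $T$, and $\phi\colon\Acal_T\to\Bcal$ is a morphism of algebras;
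\item $\Lcal$ is a line bundle, and $\psi\colon\Qcal_T\to\Lcal\otimes\Scal_N(\Bcal)$ is a linear map such that, at each geometric point of $T$, the forms in its image have no common zero $\ell\neq0$.
\end{itemize}
Put $\mathbf G=\PGL_n\times\GG_m$. For $X$ affine, the pairs $(\phi,\psi)$ with $\Bcal$ and $\Lcal$ trivialised, and without the condition on zeros, form an affine scheme $\overline P$ of finite type over $X$. The condition on zeros defines an open subscheme $P$, and $\Mcal=[P/\mathbf G]$. Hence $\Mcal\to X$ is algebraic and of finite type, with affine diagonal.

We claim that the diagonal is proper, hence finite. By the valuative criterion, it suffices to consider two objects over a valuation ring $V$ with algebraically closed fraction field $F$, and to extend a given isomorphism over $F$. Write the two algebras as $\End(M)$ and $\End(M')$. Using the isomorphism, regard $M$ and $M'$ as lattices in the same space $W$. Trivialise $\Lcal$ and $\det M$. The condition on zeros at the closed point then says that
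\[
\max_q|\psi(q)(\ell)|=\|\ell\|_M^e\qquad\text{for all }\ell\in W^\vee.
\]
The same holds for $\psi'$ and $M'$. Over $F$ the maps $\psi$ and $\psi'$ agree up to a scalar. So the two norms are proportional, and $M'$ is a scalar multiple of $M$. Thus the isomorphism of algebras extends over $V$. Identifying $M$ with $M'$, the same formula shows that the isomorphism $\Lcal_F\to\Lcal'_F$ is given by a unit of $V$. This proves the claim.

By Step 1, the quadruple $(\Acal|_U,\mathrm{id},\Ocal_U,\text{inclusion})$ is a section $\sigma\colon U\to\Mcal$. Over $U$ every $\phi$ is invertible, being a morphism between Azumaya algebras of the same degree. As $\psi$ vanishes nowhere, objects over $U$ have no non-trivial automorphisms. So $\Mcal_U\to U$ is representable and separated, and $\sigma$ is a closed immersion into $\Mcal_U$. We define
\[
\Az(X,\Acal)=\text{the schematic closure of }\sigma(U)\text{ in }\Mcal,
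\]
equipped with the universal $\Bcal$ and $\phi$. Property i) of Theorem \ref{thm:canonical} holds by construction. Property ii) holds because $U$, $\Qcal$ and schematic closures commute with flat base change.

\subsection*{Step 3}
We prove properness, in a form that will also be used in Step 4.

\begin{lemma}\label{lem:valuative}
Let $X$ be a scheme and $V$ a valuation ring with separably closed fraction field $F$. Any morphism $\Spec V\to X$ that sends the generic point to $U$ lifts to $\Az(X,\Acal)$.
\end{lemma}
\begin{proof}
We may assume that $X$ is affine and the valuation is non-trivial. Write $\Acal_F=\End(F^n)$. Extend the valuation to the algebraic closure $\overline F$, with valuation ring $\overline V$, and let $M\subset\overline F^n$ be the lattice of Step 1. The field $F$ is dense in $\overline F$, since in characteristic $p$ the roots of $T^{p^i}-\varepsilon T-a$ tend to $a^{1/p^i}$ as $\varepsilon\to0$. So $M$ has a basis in $F^n$. Let $M_0$ be its $V$-span. As $M_0=M\cap F^n$ is $\Acal$-stable, we get $\phi\colon\Acal_V\to\End(M_0)$.

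Use this basis to view the sections $q$ of $\Qcal$ as forms over $F$. By \eqref{eq:key}, $\max_q|q(\ell)|$ is a non-zero constant times $\|\ell\|_M^e$. Evaluating at a dual basis vector shows that the constant is $|\lambda|$ for some $\lambda\in F^\times$. The forms $q/\lambda$ are bounded by one on $\overline V^n$, so their coefficients lie in $\overline V\cap F=V$. By the same equality their reductions have no common zero $\ell\neq0$. Hence, with $\Lcal=\lambda V\subset F$, we obtain an object of $\Mcal$ over $V$ that extends $\sigma$. It lies in the closure of $\sigma(U)$ because $V$ is a domain.
\end{proof}

Properness can be checked over an atlas of $X$. The morphism $\Az(X,\Acal)\to X$ is separated and of finite type, and $U$ is dense in its source. So it suffices to check the valuative criterion for generic points in $U$, allowing an extension of the valuation ring \cite[Tag 0CQM]{SP}. Lemma \ref{lem:valuative} does this, and Theorem \ref{thm:canonical} follows.

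\subsection*{Step 4}
Now let $(X,\Acal)$ be as in Theorem \ref{thm:main}. Restricting to the irreducible components, we may assume that $X$ is integral, with function field $K$. Any torsion that $\Acal$ acquires is harmless for Theorem \ref{thm:canonical}. Note also that a finite disjoint union of quotients by finite groups is again such a quotient, by the product of the groups.

We construct a generically Galois alteration of $X$ that lifts to $\Az(X,\Acal)$. By Lemma \ref{lem:valuative} every $V\in\RZ(X)$ lifts. As $\Az(X,\Acal)$ is of finite presentation over $R$, the lift is defined over a finitely generated $R$-subalgebra of $V$. By quasi-compactness there are finitely many such algebras $B_1,\dots,B_s\subset K^s$ such that every $V\in\RZ(X)$ contains one of them.

Let $L/K$ be a finite Galois extension containing the $B_i$, with group $G$. Let $\Sigma\subset L$ be a finite $G$-stable set containing generators of each $B_i$. Let $Z$ be the normalisation in $L$ of the closure of the image of $\Spec L\to X\times(\PP^1)^\Sigma$. Then $Z\to X$ is an alteration and $G$ acts on $Z$ over $X$.

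For $z\in Z$ choose $V\in\RZ(X)$ dominating $\Ocal_{Z,z}$. Each $f\in\Sigma$ satisfies $f\in\Ocal_{Z,z}$ or $f^{-1}\in\mathfrak m_z$, and so $\Sigma\cap V\subset\Ocal_{Z,z}$. Therefore $\Ocal_{Z,z}$ contains some $B_i$. Thus $Z\to X$ lifts to $\Az(X,\Acal)$ locally on $Z$, and hence globally by Lemma \ref{lem:lift}.

\subsection*{Step 5}
We claim that there is an alteration $Y\to Z$ with $Y$ regular, such that $K(Y)/K$ is Galois and its group $\Gamma$ acts on $Y$ over $X$.

In case a), apply Proposition \ref{prop:alteration} to $K$ and an integral compactification $\overline Z$ of $Z$. This gives $\overline Y\to\overline Z$. Let $Y$ be the preimage of $Z$. Since $Y$ is proper over $X$, it is the whole domain of definition of the $\Gamma$-invariant rational map $\overline Y\dashrightarrow X$. So it is $\Gamma$-stable.

In case b), we use \cite[Theorem 5.13 and Corollary 5.15]{dJ}. For $(Z,G)$ as above, over an excellent base of dimension at most two, it provides a regular scheme $Y$ with an action of a finite group $\Gamma$, a surjection $\Gamma\to G$ and an equivariant alteration $Y\to Z$, such that $K(Y)^\Gamma$ is purely inseparable over $L^G=K$. As $K$ has characteristic zero, $K(Y)^\Gamma=K$. Replace $\Gamma$ by its image in $\Aut(Y)$.

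In both cases $\Xcal=[Y/\Gamma]$ is a regular separated Deligne--Mumford stack that is proper and birational over $X$. Its \'etale cover $Y$ lifts to $\Az(X,\Acal)$ by Step 4, so $\Xcal$ lifts by Lemma \ref{lem:lift}. Pulling back $\Bcal$ and $\phi$ proves Theorem \ref{thm:main}. \qed

\begin{remark}
In Theorem \ref{thm:main} we do not claim that $\pi$ is an isomorphism over the whole regular Azumaya locus. The stack $\Az(X,\Acal)$ leaves this locus unchanged, but the alteration in Steps 4 and 5 need not.
\end{remark}

\section{A comparison to resolutions by stacky blow-ups}\label{sec:compare}

\subsection{Characteristic zero}
Here Azumayafication reduces to the principalisation of a single ideal, followed by a root stack.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We use functorial resolution \cite{Tem12} and functorial principalisation \cite{Wlo05}. Both are sequences of blow-ups with smooth centres. The first makes a reduced scheme smooth without changing its smooth locus. The second turns an ideal on a smooth scheme, non-zero on each component, into the ideal of a divisor supported on a simple normal crossing divisor, without changing the complement of its zero locus. Both commute with smooth morphisms, so they apply to stacks by descent.

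Resolve $X$ and pull back $\Acal$. We may then assume that $X$ is smooth and connected, and that $\Acal$ is a coherent algebra whose Azumaya locus $U$ is dense, of degree $n$. We keep the notation of Steps 1 and 2.

Over an affine chart, let $q_a$ be generators of $\Qcal$. Let $\delta_\mu$ be the coefficients of
\[
\Res\Bigl(\sum_au_{1a}q_a,\dots,\sum_au_{na}q_a\Bigr).
\]
They do not depend on the basis of $W$, because $N\cdot ne^{n-1}=e^n$. So they are functions on $U$, and by Step 1 they have no common zero. At any valuation centred on the chart we may compute them in a basis of the $\Acal$-stable lattice $M$, which shows that they are integral. As $X$ is normal, they are regular. They generate an ideal $\mathfrak d\subseteq\Ocal_X$ that is trivial on $U$. As in Step 1, it is independent of the generators and commutes with smooth base change.

Let $Y\to X$ be the principalisation of the product of $\mathfrak d$ and the radical ideal of $X\setminus U$. Then $\mathfrak d\Ocal_Y$ is invertible, and $E=Y\setminus U$ is a simple normal crossing divisor. Let $\Xcal\to Y$ be the iterated root stack of order $r=e^n$ along the components of $E$. It is smooth. We will show that $\Xcal\to X$ lifts to $\Az(X,\Acal)$. The lift is unique by Lemma \ref{lem:lift}, so pulling back $\Bcal$ and $\phi$ then gives i)--iii).

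By the same lemma we may work locally. So assume that $X$ and $Y$ are affine schemes and that $\mathfrak d\Ocal_Y$ is generated by one of the $\delta_\mu$, say $\delta_0$. Write $\delta_\mu=y_\mu\delta_0$ with $y_\mu\in\Ocal_Y$. Let $\Zcal$ be the normalisation of the closure of $Y\setminus E$ in $\Az(X,\Acal)\times_XY$. It is proper and birational over $Y$, and Deligne--Mumford as we are in characteristic zero.

\emph{The coarse space of $\Zcal$ is $Y$.} Replacing $q_a$ by $\psi(q_a)$ defines sections $\delta_\mu(\psi)$ of a power of $\Lcal$ over $\Mcal$, without common zero. On $\Zcal$ we have $\delta_\mu(\psi)=y_\mu\delta_0(\psi)$, since this holds generically. So $\delta_0(\psi)$ vanishes nowhere on $\Zcal$. The locus $\delta_0(\psi)\neq0$ in $\overline P$ is affine and contained in $P$. Hence $\Zcal=[\Spec B/\mathbf G]$ for some ring $B$. As $\mathbf G$ is linearly reductive and the stabilisers are finite, the coarse space is $\Spec B^{\mathbf G}$. It is affine, proper and birational over the normal scheme $Y$, so it equals $Y$.

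\emph{The stabilisers of $\Zcal$ have order dividing $r$.} At a geometric point, the stabiliser of $\psi$ in $\mathbf G$ is a quotient of the group $G'\subset\GL_n$ of matrices fixing all the forms $\psi(q)$. Now $n$ general such forms define a finite $G'$-invariant morphism $\Abb^n\to\Abb^n$ of degree $e^n$. By Galois theory $|G'|$ divides $e^n$. The assertion follows because $\Zcal\to\Mcal$ is representable.

Let $Y'$ be a strict localisation of $Y$, on which $E$ is given by $t_1\cdots t_l=0$. By the local structure of Deligne--Mumford stacks \cite[Lemma 2.2.3]{AV}, we have $\Zcal\times_YY'=[T/G]$ with $T$ finite over $Y'$ and $G$ a stabiliser group. Away from $E$, the map $T\to Y'$ is a $G$-torsor. Since $|G|$ divides $r$, Abhyankar's lemma shows that this torsor becomes trivial on $Y''=Y'[t_1^{1/r},\dots,t_l^{1/r}]$ away from $E$. As $Y''$ is normal and $T$ is finite, a trivialisation extends to a morphism $Y''\to T\to\Zcal$. These morphisms spread out to an \'etale cover of $\Xcal$, and Lemma \ref{lem:lift} gives the lift.
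\end{proof}

\subsection{Positive characteristic}
The obstruction to using tame stacks comes from the reduced trace. For the converse we extend the Brauer class over a root stack without appealing to purity, and then flatten a twisted sheaf as in \cite[\S3, Step 3]{DD}.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $n$ be the degree of $A$.

i)$\Rightarrow$ii). The stabilisers are iterated extensions of subgroup schemes of groups $\mu_r$, so they are linearly reductive.

ii)$\Rightarrow$iii). The coarse space $X'$ of $\Xcal$ is proper and birational over $X$, so $\Spec V$ lifts to $X'$. By \cite[\S3]{AOV} the stack $\Xcal\times_{X'}\Spec V$ has ring of functions $V$, and its global sections functor is exact. The reduced trace $\Bcal\to\Ocal$ is surjective. Hence there is an $a\in A$ of reduced trace one whose reduced characteristic polynomial $\chi$ lies in $V[T]$.

Let $K^{sh}$ be the fraction field of the strict henselisation $V^{sh}$. Over $V^{sh}$ we can factor $\chi=\prod\chi_i$, where $\chi_i$ reduces to $(T-\lambda_i)^{m_i}$ and the $\lambda_i$ are distinct elements of the algebraic closure of the residue field. The $\chi_i$ are pairwise coprime, so they give idempotents of rank $m_i$ in $A\otimes_KK^{sh}$. Thus the index of this algebra divides every $m_i$. Since $\sum m_i\lambda_i=1$, some $m_i$ is prime to $p$.

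iii)$\Rightarrow$i). Let $\Pcal_r$ be the root stack of order $r$ of $\PP^1$ along $0$ and $\infty$. For a finite set $\Sigma\subset K^\times$, let $X_{\Sigma,r}$ be the normalisation of the closure of $\Spec K$ in $X\times\Pcal_r^\Sigma$. These stacks are proper and birational over $X$, and they form an inverse system under inclusion and divisibility. For $f\in\Sigma$, the divisor of $f$ on $X_{\Sigma,r}$ is $r$ times a Cartier divisor.

Each $X_{\Sigma,r}$ is dominated by a composition of stacky blow-ups. Indeed, blow up $X$ so that every $f\in\Sigma$ becomes a morphism to $\PP^1$, and take $r$-th root stacks along the zeros and poles. Then blow up the conductor of the normalisation. This last blow-up factors through the normalisation, and so maps to $X_{\Sigma,r}$.

If $p\nmid r$, then $X_{\Sigma,r}$ is Deligne--Mumford and every $V\in\RZ(X)$ lifts to it. Let $O_{\Sigma,r}\subset V$ be the strict local ring at the centre of $V$. The local rings of the schemes $X_{\Sigma,1}$ at this centre have union $V\cap K$, so the $O_{\Sigma,1}$ have union $(V\cap K)^{sh}$. The ring $O_{\Sigma,r}$ is the normalisation of $O_{\Sigma,1}$ in the extension generated by the $r$-th roots of the elements of $\Sigma$. Therefore the union of all $O_{\Sigma,r}$ with $p\nmid r$ is the valuation ring of the maximal tamely ramified extension
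\[
K^t=K^{sh}(f^{1/r}\mid f\in K^\times,\ p\nmid r).
\]
Recall that the absolute Galois group of $K^t$ is a pro-$p$-group, and that its value group consists of the $|f|^{1/r}$ with $f\in K^\times$ and $p\nmid r$ \cite[\S5.3]{EP}.

\emph{Splitting $A$ locally.} By iii), $A$ splits over $K^t$. So for some $\Sigma$ and some $r$ prime to $p$, it splits over the function field of an \'etale neighbourhood of the centre of $V$ in $X_{\Sigma,r}$. The valuations centred in the image of this neighbourhood form an open subset of $\RZ(X)$. By quasi-compactness there are a single $\Ycal=X_{\Sigma_0,r_0}$ with $p\nmid r_0$ and an \'etale cover $Z\to\Ycal$ by an affine scheme, such that $A$ splits at the generic points of $Z$.

Fix such splittings, and put $Z^2=Z\times_\Ycal Z$. At the generic points of $Z^2$, the descent datum of $A$ is conjugation by an invertible matrix $g$. The cocycle condition says that $p_{23}^*g\cdot p_{12}^*g$ is a scalar multiple of $p_{13}^*g$. Put $h=\det g$.

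\emph{Dividing $\divi(h)$ by $n$.} We claim that $\frac1n\divi(h)$ is Cartier on $Z^2\times_\Ycal X_{\Sigma,r}$ for suitable $\Sigma$ and $r$, where $p$ may now divide $r$. These stacks are normal, so the condition is \'etale local. It persists on passing further up the inverse system.

Let $T$ be a component of $Z^2$. Embed its function field in $K^s$, and let $V\in\RZ(T)$. For $p\nmid r$ the strict local ring of $T\times_\Ycal X_{\Sigma,r}$ at the centre of $V$ is again $O_{\Sigma,r}$. In particular $h\in K^t$, so $h=uf^{1/m}$ with $f\in K^\times$, $p\nmid m$ and $u$ a unit of $V\cap K^t$. Choose $\Sigma\ni f$ and a multiple $r$ of $m$, prime to $p$, such that $u\in O_{\Sigma,r}^\times$. Then $m\divi(h)=\divi(f)$ near the centre of $V$. So $\frac1n\divi(h)$ is Cartier on the preimage of this neighbourhood in $T\times_\Ycal X_{\Sigma,nr}$. The claim follows from the quasi-compactness of $\RZ(T)$.

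\emph{Constructing $\Bcal$.} By the claim, $g$ has, locally on $Z^2\times_\Ycal X_{\Sigma,r}$, a rational scalar multiple whose determinant is a unit. By normality such a multiple is unique up to a unit. These multiples therefore generate a line bundle $\Ncal$, and matrix multiplication is an associative isomorphism
\[
p_{23}^*\Ncal\otimes p_{12}^*\Ncal\to p_{13}^*\Ncal.
\]
This is the gluing datum of a $\GG_m$-gerbe over $X_{\Sigma,r}$. Over the generic point, the standard module descends to a twisted vector bundle $W$ of rank $n$ with $\End(W)=A$.

Pull the gerbe back to a composition of stacky blow-ups $\Xcal_1\to X$ that dominates $X_{\Sigma,r}$. The direct image of $W$ on this gerbe is a quasi-coherent twisted $\Acal$-module. Choose a coherent subsheaf $\Fcal_0$ with generic fibre $W$, and put $\Fcal=\Acal\Fcal_0$. The $n$-th Fitting ideal of $\Fcal$ descends to a non-zero ideal on $\Xcal_1$. Let $\Xcal$ be its blow-up. Over $\Xcal$, the pullback of $\Fcal$ modulo torsion is locally free of rank $n$ \cite[\S5.4]{RG}, and it is still an $\Acal$-module. Its endomorphism algebra descends to the required Azumaya algebra $\Bcal$.
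\end{proof}

\begin{remark}
If log resolutions by blow-ups are available, then the stack in Theorem \ref{thm:tame} i) can be taken smooth. This applies to quasi-projective $X$ of dimension at most three over a perfect field \cite{CP}. Indeed, let $X'$ be the coarse space of the stack $\Xcal$ just constructed. The morphism $\Xcal\to X'\times\Pcal_r^\Sigma$ is representable, proper and quasi-finite, hence finite. Choose a smooth blow-up $Y$ of $X$ dominating $X'$, on which the divisors of all $f\in\Sigma$ are supported on a simple normal crossing divisor. The iterated $r$-th root stack along that divisor is smooth and maps to $X'\times\Pcal_r^\Sigma$. Being normal, it lifts to $\Xcal$.
\end{remark}

We close with the two examples announced in the introduction. In both, $k$ is algebraically closed of characteristic $p$.

\begin{example}[Wild stabilisers are necessary]\label{ex:wild}
Let $A$ be the cyclic algebra over $k(x,y)$ with generators $a,b$ and relations
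\[
a^p-a=x^{-1},\qquad b^p=y,\qquad bab^{-1}=a+1,
\]
and let $\Acal$ be any order in $A$ over $\Abb^2$. Put $\kappa=k(y)^s$. The extension of $\kappa((x))$ generated by $a$ is totally ramified of degree $p$. So any unit that is a norm has a $p$-th power as its residue. As $y$ is not a $p$-th power in $\kappa$, the algebra $A$ has index $p$ over $\kappa((x))$. Thus condition iii) of Theorem \ref{thm:tame} fails at the $x$-adic valuation. No sequence of stacky blow-ups gives an Azumayafication of $\Acal$, even if roots of order $p$ are allowed. The stack of Theorem \ref{thm:main} must have a stabiliser of order divisible by $p$.
\end{example}

\begin{example}[No functorial Deligne--Mumford Azumayafication]\label{ex:nonfunctorial}
Let $X=\Spec k[x]$, and let $\Acal\subset M_p(k[x])$ consist of the matrices that are upper triangular modulo $x$. The scalings $x\mapsto\lambda x$ are automorphisms of $(X,\Acal)$. So is conjugation by the matrix $\Pi$ with ones just above the diagonal, $x$ in the lower left corner and zeros elsewhere. Suppose that all these automorphisms lift to a Deligne--Mumford Azumayafication $(\Xcal,\Bcal)$. We may normalise $\Xcal$.

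The complete local ring of $\Xcal$ above the origin is the valuation ring of a finite Galois extension $L$ of $k((x))$. Over it $\Bcal=\End(M)$ for a lattice $M\subset L^p$. By Lemma \ref{lem:lift}, the lift of conjugation by $\Pi$ acts trivially on $\Xcal$. So $\Pi$ normalises $\End(M)$, that is, $\Pi M=\mu M$ for some $\mu\in L$. Taking determinants gives $|\mu|^p=|x|$, so $L$ is wildly ramified.

Let $L_0=k((s))$, with $s^m=x$, be the maximal tame subextension of $L$. Every scaling of $s$ extends to $L$. So the scalings preserve the kernel of $H^1(L_0,\ZZ/p)\to H^1(L,\ZZ/p)$, which is finite and non-zero. But Artin--Schreier theory gives
\[
H^1(L_0,\ZZ/p)=\bigoplus_{i>0,\ p\nmid i}k\,s^{-i},
\]
and here every non-zero element has an infinite orbit. This is a contradiction. Hence Theorem \ref{thm:main} cannot be made functorial in characteristic $p$, and non-reduced stabilisers cannot be avoided in Theorem \ref{thm:canonical}.
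\end{example}

\begin{thebibliography}{FIOS}

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[CI]{CI} D. Chan and C. Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005), 427--452.

\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008), 1051--1082, and \textbf{321} (2009), 1836--1976.

\bibitem[DD]{DD} T. De Deyn, \emph{A stacky resolution of singularities for orders by Azumaya algebras}, arXiv:2606.05137.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier \textbf{47} (1997), 599--621.

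\bibitem[EP]{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[ER]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

\bibitem[FIOS]{FIOS} E. Faber, C. Ingalls, S. Okawa and M. Satriano, \emph{On stacky surfaces and noncommutative surfaces}, arXiv:2206.13359.

\bibitem[IT]{IT} L. Illusie and M. Temkin, \emph{Expos\'e VIII. Gabber's modification theorem (absolute case)}, Ast\'erisque \textbf{363--364} (2014), 103--160.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem[Kir]{Kir} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[KT]{KT} A. Kresch and Yu. Tschinkel, \emph{Models of Brauer--Severi surface bundles}, arXiv:1708.06277.

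\bibitem[Oes]{Oes} J. Oesinghaus, \emph{Conic bundles and iterated root stacks}, arXiv:1709.08552.

\bibitem[Poo]{Poo} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Te10]{Tem10} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[Te12]{Tem12} M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. \textbf{161} (2012), 2207--2254.

\bibitem[TW]{TW} J.-P. Tignol and A. R. Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer, 2015.

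\bibitem[W05]{Wlo05} J. W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\bibitem[W22]{Wlo22} J. W{\l}odarczyk, \emph{Functorial resolution except for toroidal locus. Toroidal compactification}, Adv. Math. \textbf{407} (2022), arXiv:2007.13846.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra II}, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
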